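\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{On decoupling and sparse ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Hausdorff dimension of the set of points whose orbit under a unipotent flow, sampled along a polynomial of degree $d\geq2$, fails to equidistribute. For the horocycle flow along the squares, the non-periodic exceptions have dimension less than $2$, so the exceptional set has dimension exactly $2$ for every non-uniform lattice. For every simple linear group the codimension is at least $1/(7d)$, and it grows linearly with the height of the unipotent subgroup. These results sharpen a theorem of Katz. The main tool is decoupling for the moment curve.
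\end{abstract}
\maketitle

\section{Introduction}
By Bourgain's ergodic theorem \cite{Bo}, almost every orbit of a mixing unipotent flow equidistributes along the values of an integer polynomial. Conjectures of Shah \cite{Sh} and Margulis \cite{Ma} predict that this holds for every dense orbit, as it does in continuous time by Ratner's theorem \cite{Ra}. This is open even for the horocycle flow along the squares. Equidistribution of horocycles along $n^{1+\gamma}$, for small $\gamma$, is known from the work of Venkatesh \cite{Ve} and its refinements \cite{FFT,Zh}. Kanigowski and Radziwi\l\l\ \cite{KR} proved density along $n^{2-\delta}$ for non-periodic points of non-compact quotients.

Katz \cite[Theorem 1.1]{Ka} showed that for a simple group $G$ and a polynomial of degree $d$, the exceptional set has Hausdorff dimension at most $\dim G-\sigma$, with $\sigma>0$ independent of the lattice. His exponent has the form $\sigma=\delta/(d\ell)$. Here $\ell$ is the degree of the matrix entries of the flow, and $\delta<1/(2^d+1)$, or $\delta<1/(d^2+d+1)$ for monomials. For the squares in $SL_2(\R)$ he obtains dimension at most $2.9$ for all lattices, and $2.75$ for lattices with an optimal spectral gap. See \cite{AH} for a related bound for general polynomially mixing flows.

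In this paper we find the optimal exponent for quadratic polynomials in $SL_2(\R)$, and we improve the exponent for all $G$ and all $d\geq2$.

\subsection*{Statement of the results}
Throughout, $G$ is a connected simple linear Lie group, $\Gamma\leq G$ is a lattice, and $\mu$ is the invariant probability measure on $X=G/\Gamma$. We let $U=\{u_t=\exp(t\se)\}$ be a non-trivial unipotent subgroup and $P$ a real polynomial of degree $d\geq2$.

\begin{defn}
The \emph{height} of $U$ is the largest $m$ with $(\ad\se)^m\neq0$; thus $2\leq m\leq2\ell$. The \emph{exceptional set} $\cE$ consists of the $x\in X$ for which $\{u_{P(n)}x\}_{n\geq1}$ is not $\mu$-equidistributed. We put
\[
c_2=c_3=4,\qquad c_d=3\quad(d\geq4).
\]
\end{defn}

Our main theorem is the following.

\begin{thm}\label{thm:main}
We have $\dim_H\cE\leq\dim G-\sigma$, where
\[
\sigma=\max\left\{\frac{c_d}{md},\ \frac{m}{8\max\{d,30\}}\right\}.
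\]
In particular $\sigma\geq1/(7d)$ for all $G$, $\Gamma$ and $U$.
\end{thm}

Let $X_{gen}$ be the set of points with a dense $U$-orbit. Every other point is exceptional for a trivial reason, and the conjecture is that $\cE\cap X_{gen}$ is empty. For this set the first bound is strict.

\begin{thm}\label{thm:generic}
There is $c=c(G,\Gamma,U)>0$ such that
\[
\dim_H(\cE\cap X_{gen})\leq\dim G-\frac{c_d+c}{md}.
\]
\end{thm}

\begin{cor}\label{cor:sl2}
Let $G=SL_2(\R)$ and let $P$ be quadratic. The non-periodic points of $\cE$ form a set of dimension strictly less than $2$. Hence $\dim_H\cE=2$ if $\Gamma$ is non-uniform, and $\dim_H\cE<2$ if $\Gamma$ is uniform.
\end{cor}

The next corollary gives sharp examples in every dimension. It also shows that, for fixed $d$, linear growth of $\sigma$ in $m$ is the correct order.

\begin{cor}\label{cor:sln}
Let $X=SL_n(\R)/SL_n(\Z)$.
\begin{enumerate}
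\item If $\se$ is the elementary matrix $E_{1n}$ and $P$ is quadratic, then $\dim_H\cE=\dim G-1$.
\item If $\se$ is a single Jordan block, then for every $d\geq2$,
\[
\frac{n-1}{4\max\{d,30\}}\leq\dim G-\dim_H\cE\leq n-1.
\]
\end{enumerate}
\end{cor}

We do not prove the conjecture itself. Nor do we reach $\sigma=1$ for $SL_2(\R)$ when $d\geq3$: our dimension bounds there are $7/3$ for cubics and $3-3/(2d)$ for $d\geq4$.

From \cite{Ka} we keep the packing argument and the comparison with continuous time averages, but we replace the second moment by a very high one. Moving the initial point of a horocycle changes time by a M\"obius map, as in Ratner's rigidity theory \cite{Ra82}. Locally this adds an arbitrary quadratic polynomial to the sampling times, which lets us apply the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. For $d=2,3$, moving the interval of summation supplies a cubic term on one third of the scales, and this gives the sharp exponent for $d=2$. Averaging over short intervals to free a coefficient is familiar from the theory of exponential sums, for instance \cite{BI}. Localizing the frequency once and then decoupling in many small steps is an idea of Pramanik and Seeger \cite{PS}. Decoupling and related methods have entered homogeneous dynamics before through projection theorems; see \cite{GGW,LMW}.

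\subsection*{Organization of the paper}
In \S\ref{sec:moments} we reduce the dimension bounds to moment estimates and state the decoupling inequality. In \S\ref{sec:sl2} we work inside a copy of $SL_2(\R)$ containing $U$, and prove Theorem~\ref{thm:generic} and the first bound of Theorem~\ref{thm:main}. In \S\ref{sec:height} we prove the second bound and the corollaries.

\section{Moment estimates and the exceptional set}\label{sec:moments}
Replacing $u_t$ by $u_{-t}$ if necessary, we assume that $P$ has positive leading coefficient. Complete $\se$ to an $\mathfrak{sl}_2$-triple with neutral element $\sh$. Let $\fg=\bigoplus_{|j|\leq m}\fg_j$ be the eigenspace decomposition of $\ad\sh$, and put $a_S=\exp(\frac12(\log S)\sh)$. Then $\Ad(a_S)$ acts on $\fg_j$ by $S^{j/2}$, and $a_Su_ta_S^{-1}=u_{St}$. The metric on $X$ comes from a right-invariant Riemannian metric on $G$.

It suffices to test equidistribution on countably many real functions $f=f_0-\int f_0\,d\mu$ with $f_0\in C_c^\infty(X)$. We fix one such $f$.

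Fix a small $\kappa\in(0,1/100)$, which will eventually tend to $0$, and set
\[
p=2m^2/\kappa,\qquad\eta=\kappa/(4mp\dim G).
\]
Let $N$ be a large power of $2$, let $T=N^d$, and let $M$ be the largest power of $2$ not exceeding $N^\eta$. Implied constants may depend on $G,\Gamma,U,P,f$ and $\kappa$. The exception is an exponent $O(\kappa)$, where the constant depends only on $G$ and $d$.

Let $L_0$ be the largest power of $M$ not exceeding $N^{1-3\kappa}$. For the $O(1)$ indices $i\geq0$ with $M^i\leq L_0$, put
\[
L_i=L_0M^{-i},\qquad I_i=[N-iN^{1-\kappa},\,2N+iN^{1-\kappa}].
\]
For a bounded function $F$ define
\[
A_{n,L}F(x)=\frac1L\sum_{l=0}^{L-1}F(u_{P(n+l)}x),\qquad
b_i(F)=\frac1N\sum_{n\in I_i\cap\Z}\|A_{n,L_i}F\|_{p}^p .
\]

The following is the packing argument of \cite[\S3]{Ka}.

\begin{lem}\label{lem:packing}
Let $F=F^{(N)}$ be uniformly bounded functions such that $F\circ u_{P(n)}$ has Lipschitz constant $O(T^m)$ for $N\leq n\leq3N$. Suppose that $b_0(F)\ll N^{-\vartheta}$. Then, for $x$ outside a set of dimension at most $\dim G-\vartheta/(md)$,
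\begin{equation}\label{eq:dyadic}
\max_{N\leq N'\leq2N}\Big|\sum_{n=N}^{N'}F(u_{P(n)}x)\Big|=o(N).
\end{equation}
\end{lem}
\begin{proof}
Let $W_N=N^{-1}\sum_{n=N}^{2N}|A_{n,L_0}F|$. The left side of \eqref{eq:dyadic} is at most $NW_N(x)+O(L_0)$, and $\|W_N\|_p^p\ll N^{-\vartheta}$.

Fix $\varepsilon>0$ and a compact set $\Omega\subset X$. For a suitable $r\asymp_\varepsilon T^{-m}$, the $r$-neighborhood of $\{W_N>2\varepsilon\}$ lies in $\{W_N>\varepsilon\}$, which has measure $O_\varepsilon(N^{-\vartheta})$. A maximal $r$-separated subset therefore gives a cover of $\Omega\cap\{W_N>2\varepsilon\}$ by $O_{\varepsilon,\Omega}(r^{-\dim G}N^{-\vartheta})$ balls of radius $r$. For $D>\dim G-\vartheta/(md)$, the sum of $r^D$ over these balls and over all dyadic $N$ converges. This bounds the dimension of $\Omega\cap\{\limsup W_N>2\varepsilon\}$. Now take a countable union over $\varepsilon$ and $\Omega$.
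\end{proof}

Since $\|\Ad(u_t)\|\ll(1+|t|)^m$, the Lipschitz hypothesis holds for $F=f$. If \eqref{eq:dyadic} holds for $F=f$, then summing over dyadic blocks gives $\sum_{n\leq N'}f(u_{P(n)}x)=o(N')$.

\begin{defn}
We say that $F$ has \emph{gain $s$ at step $i$} if
\[
b_i(F)\ll M^{-s+\kappa}b_{i+1}(F)+N^{-\kappa p}.
\]
\end{defn}
The triangle inequality gives gain $0$ at every step. Gains $s_0,\dots,s_{i-1}\geq0$ at the first $i$ steps imply
\begin{equation}\label{eq:iterate}
b_0(F)\ll N^\kappa\big(M^{-s_0-\dots-s_{i-1}}\,b_i(F)+N^{-2m^2}\big).
\end{equation}
The large value of $p$ thus makes uniform errors of size $N^{-\kappa}$ harmless.

\subsection{Decoupling}
The \emph{spectrum} of a bounded function on a vector space is the support of its distributional Fourier transform.

\begin{thm}[Bourgain--Demeter--Guth \cite{BDG}]\label{thm:BDG}
Let $k\geq1$, $p\geq k(k+1)$ and $C,\varepsilon>0$. For $0\leq j<M$, let $F_j$ be a Schwartz function on $\R^k$ whose spectrum lies within $CM^{-k}$ of the arc $\{(\tau,\dots,\tau^k):j\leq M\tau\leq j+1\}$. Then
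\[
\Big\|\sum_jF_j\Big\|_p\ll_{k,p,C,\varepsilon}M^{\frac12-\frac{k(k+1)}{2p}+\varepsilon}\Big(\sum_j\|F_j\|_p^2\Big)^{1/2}.
\]
\end{thm}
See \cite{GLYZ} for this formulation at $p=k(k+1)$. Larger $p$ follow by the usual interpolation with $p=\infty$.

Write $\gamma(\tau)=(1,\tau,\dots,\tau^k)$ and $Q_\beta(\tau)=\beta\cdot\gamma(\tau)$ for $\beta=(\beta_0,\dots,\beta_k)$. Given $L=L_i\geq M$, let $\mathcal J$ be the partition of $J_0=\{0,\dots,L-1\}$ into $M$ consecutive blocks of equal length.

\begin{lem}\label{lem:dec}
Let $2\leq k\leq2m$. There is a measure $\nu$ on $\{\beta\in\R^{k+1}:|\beta|\leq N^\kappa\}$, of mass between $1/2$ and $1$, with the following property. Let $\Phi_l(\beta,x)$, $l\in J_0$, be uniformly bounded continuous functions. Suppose that for all $l$ and $x$ the spectrum of $\Phi_l(\cdot,x)$ lies within $O(M^{-k})$ of $\gamma(l/L)$. Put $\Phi_J=|J|^{-1}\sum_{l\in J}\Phi_l$. Then
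\[
\int\|\Phi_{J_0}(\beta,\cdot)\|_p^p\,d\nu\ll M^{-\frac{k(k+1)}2+\kappa}\,\frac1M\sum_{J\in\mathcal J}\int\|\Phi_J(\beta,\cdot)\|_p^p\,d\nu+N^{-\kappa p}.
\]
\end{lem}
\begin{proof}
Let $\Psi\neq0$ be a Schwartz function on $\R^{k+1}$ with spectrum in the unit ball. Fix $x$ and $\beta_0$, and apply Theorem~\ref{thm:BDG}, with $\varepsilon=\kappa/p$, to the functions $\Psi(\beta/M^k)\Phi_J(\beta,x)$ of $(\beta_1,\dots,\beta_k)$. Use H\"older's inequality in $J$, and integrate over $\beta_0$ and $x$. This proves the inequality, without the error term, for the probability measure proportional to $|\Psi(\beta/M^k)|^p\,d\beta$. Since $M^k\leq N^{\kappa/2}$, that measure gives mass $O(N^{-\kappa p})$ to $\{|\beta|>N^\kappa\}$. Let $\nu$ be its restriction to the complement of this set.
\end{proof}

\subsection{Localizing the frequency}
Let $\fw\subset\fg$ be an abelian subalgebra. For $\chi\in C_c^\infty(\fw^*)$ set
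\[
\psi_\chi(w)=\int\chi(\xi)e^{-2\pi i\xi(w)}\,d\xi,\qquad f_\chi(x)=\int_\fw\psi_\chi(w)f(\exp(w)x)\,dw .
\]
The function $w\mapsto f_\chi(\exp(w)x)$ has spectrum in the support of $\chi$. In $L^2(X)$, the map $f\mapsto f_\chi$ is the spectral multiplier $\chi$ for the action of $\exp\fw$.

Fix an even cutoff $\chi_0$ which equals $1$ on the unit ball and is supported in the ball of radius $2$. As $f$ is Lipschitz, $f_{\chi_0(\cdot/N^\kappa)}=f+O(N^{-\kappa})$ uniformly. For $N^{-O(1)}\leq\theta\leq1$, a smooth partition of unity gives
\begin{equation}\label{eq:partition}
\chi_0(\xi/N^\kappa)=\chi_0(\xi/\theta)+\sum_\chi\chi(\xi),
\end{equation}
with $O(M^{k\dim\fw}\log N)$ real \emph{bumps} $\chi$. Each bump is supported in the ball of radius $M^{-k}|\xi_\chi|$ about a point $\xi_\chi$ with $\theta/2\leq|\xi_\chi|\leq3N^\kappa$. When these balls are rescaled to the unit ball, the bumps lie in a bounded subset of $C_c^\infty$. In particular $\|\psi_\chi\|_1\ll1$, and $\psi_\chi$ decays rapidly outside radius $M^k/|\xi_\chi|$.

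By the choice of $\eta$, the number $K$ of pieces in each decomposition below satisfies $K^p\ll N^\kappa$. Since $b_0^{1/p}$ is a seminorm, it will suffice to estimate the pieces separately.

\section{Bounding the exceptional set along $SL_2$-orbits}\label{sec:sl2}
Apply \eqref{eq:partition} with $\fw=\R\se$, $k=3$ and $\theta=N^{1-d-\kappa}$. Put $f^\flat=f_{\chi_0(\cdot/\theta)}$.

\begin{prop}\label{prop:moment}
There is $c=c(G,\Gamma,U)\in(0,1)$ such that, for all sufficiently small $\kappa$,
\[
b_0(f-f^\flat)\ll N^{-c_d-c+O(\kappa)}.
\]
\end{prop}

It is enough to prove this bound for $f_\chi$, where $\chi$ is a bump. By complex conjugation we may assume $\xi_\chi>0$. Put $R=1/\xi_\chi$ and $\psi=\psi_\chi$. Then $N^{-\kappa}\ll R\ll N^{d-1+\kappa}$, and
\begin{equation}\label{eq:kernel}
|\psi(v)|+R|\psi'(v)|\ll\frac1{RM^3}\Big(1+\frac{|v|}{RM^3}\Big)^{-3}.
\end{equation}

\subsection{M\"obius changes of time}
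For a finite family of real numbers $s=(s_l)_{l\in J}$, write
\[
\cN_J(s)=\Big\|\frac1{|J|}\sum_{l\in J}f_\chi\circ u_{s_l}\Big\|_p .
\]
This is unchanged when a constant is added to all the $s_l$.

\begin{lem}\label{lem:mobius}
\begin{enumerate}
\item $\cN_J(s')=\cN_J(s)+O(\max_l|s_l'-s_l|/R)$.
\item Let $S\geq1$, $|s_l|\leq2S$ and $\delta\leq1/100$. Let $\phi(t)=b+\lambda t/(1+\rho t)$, where $|\lambda-1|\leq\delta$ and $|\rho|S\leq\delta$. Then
\[
\cN_J(\phi(s))=\cN_J(s)+O\big(M^3(\delta+R/S)\big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $\|\psi'\|_1\ll1/R$.

For (2), let $\bar u_\rho$ be the image of $\left(\begin{smallmatrix}1&0\\\rho&1\end{smallmatrix}\right)$ under the homomorphism $SL_2(\R)\to G$ given by the triple. Put $g=\bar u_\rho a_\lambda^{-1}u_b$. Matrix multiplication gives
\[
u_tg=\bar u_{\rho/(1+\rho t)}\,a_{(1+\rho t)^2/\lambda}\,u_{\phi(t)}.
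\]
Hence $f(u_tgx)=f(u_{\phi(t)}x)+O(\delta)$ for $|t|\leq3S$. For $|t|\leq2S$, it follows from \eqref{eq:kernel} that
\[
f_\chi(u_tgx)=\int_{-S}^S\psi(v)f(u_{\phi(t+v)}x)\,dv+O(\delta+M^3R/S).
\]
The function $y(v)=\phi(t+v)-\phi(t)$ satisfies $y(0)=0$ and $y'=1+O(\delta)$ on $[-S,S]$. Changing variables gives
\[
f_\chi(u_{\phi(t)}x)=\int_{-S}^S\psi(y(v))y'(v)f(u_{\phi(t+v)}x)\,dv+O(M^3R/S).
\]
By \eqref{eq:kernel} and the mean value theorem, the two kernels differ by $O(M^3\delta)$ in $L^1$. Average over $t=s_l$ and use the invariance of $\mu$ under $g$.
\end{proof}

\subsection{Quadratic and cubic steps}
\begin{lem}\label{lem:steps}
If $L=L_i\geq N^{4\kappa}$, then $f_\chi$ has gain $3$ at step $i$. It has gain $6$ if in addition
\begin{equation}\label{eq:cubic}
N^{3\kappa-1}\leq N^{d-4}L^3/R\leq N^{-\kappa}.
\end{equation}
\end{lem}
\begin{proof}
For real $z\in[N/2,3N]$ and $l\in J_0$, put
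\begin{equation}\label{eq:times}
S=P'(z)L,\qquad t_l=P(z+l)-P(z),\qquad\tau_l=t_l/S .
\end{equation}
Then $\tau_l=l/L+O(N^{-3\kappa})$ and $R/S\ll N^{-3\kappa}$. As functions of $\beta$, the
\[
\Phi_l(\beta,x)=f_\chi(u_{t_l+RQ_\beta(\tau_l)}x)
\]
have spectrum in $\{R\xi\gamma(\tau_l):\xi\in\operatorname{supp}\chi\}$. So they satisfy the hypothesis of Lemma~\ref{lem:dec}, both for $k=2$ and for $k=3$. It remains to identify their norms for $|\beta|\leq N^\kappa$. When $k=2$ we set $\beta_3=0$.

Take $b=R\beta_0$, $\lambda=1+R\beta_1/S$ and $\rho=-R\beta_2/S^2$ in Lemma~\ref{lem:mobius}, with $\delta=N^\kappa R/S\ll N^{-2\kappa}$. Expanding $\phi$ gives
\[
\phi(t_l+R\beta_3\tau_l^3)=t_l+RQ_\beta(\tau_l)+O(\delta^2S),
\]
and $\delta^2S\ll RN^{-\kappa}$. Hence, for every non-empty $J\subset J_0$,
\begin{equation}\label{eq:remove}
\|\Phi_J(\beta,\cdot)\|_p=\cN_J(t+R\beta_3\tau^3)+O(N^{-\kappa}).
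\end{equation}
For $k=2$ and an integer $z=n$, Lemma~\ref{lem:dec} therefore yields
\[
\|A_{n,L}f_\chi\|_p^p\ll M^{-3+\kappa}\,\frac1M\sum_{J\in\mathcal J}\|A_{n+\min J,\,L/M}f_\chi\|_p^p+N^{-\kappa p}.
\]
Summing over $n\in I_i$ gives gain $3$.

Now assume \eqref{eq:cubic}. We show that the cubic term in \eqref{eq:remove} is produced by moving $z$. For large $y$, let $v(y)=P'(P^{-1}(y))$. This is a convergent Laurent series in $y^{-1/d}$ whose leading term is a positive multiple of $y^{1-1/d}$. As $d\geq2$, we have $v'''(y)\asymp y^{-2-1/d}$. Thus
\[
D(z)=\tfrac16v'''(P(z))S^3
\]
satisfies $D(z)\asymp N^{d-4}L^3$ and $D'(z)\ll D(z)/N$. Define
\[
n=n(z,\beta)=\lfloor z+R\beta_3/D(z)\rfloor,\qquad h=n-z,\qquad\epsilon=|h|/N .
\]
By \eqref{eq:cubic},
\begin{equation}\label{eq:shift}
\epsilon\ll N^{-2\kappa},\qquad hD(z)=R\beta_3+O(RN^{-\kappa}).
\end{equation}

Consider
\[
\Theta(t)=P\big(P^{-1}(P(z)+t)+h\big)-P(n),
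\]
so that $\Theta(t_l)=P(n+l)-P(n)$. By Taylor's formula,
\[
P(P^{-1}(y)+h)=y+hv(y)+\sum_{q=2}^d\frac{h^q}{q!}P^{(q)}(P^{-1}(y)).
\]
For $y\asymp T$, the $r$-th derivative of the term containing $h^q$ is $O(\epsilon^qT^{1-r})$. Hence $\Theta(0)=0$ and
\begin{align*}
\Theta'(0)&=1+O(\epsilon),&\Theta''(0)&\ll\epsilon T^{-1},\\
\Theta'''(0)&=hv'''(P(z))+O(\epsilon^2T^{-2}),&\Theta''''(t)&\ll\epsilon T^{-3}\quad(|t|\leq2S).
\end{align*}
Let $\phi_1(t)=\lambda_1t/(1+\rho_1t)$ have the same first two derivatives at $0$ as $\Theta$. Then $\lambda_1=1+O(\epsilon)$ and $\rho_1\ll\epsilon/T$, so $\phi_1'''\ll\epsilon^2T^{-2}$ on $[-2S,2S]$. Since $\epsilon S^3T^{-2}\asymp|h|D(z)$, we obtain
\[
\Theta(t_l)=\phi_1(t_l)+hD(z)\tau_l^3+O\big(|h|D(z)(\epsilon+S/T)\big).
\]
Using \eqref{eq:shift}, together with $S/T\ll N^{-3\kappa}$ and $\phi_1'=1+O(\epsilon)$, we conclude that
\[
P(n+l)-P(n)=\phi_1(t_l+R\beta_3\tau_l^3)+O(RN^{-\kappa}).
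\]
Lemma~\ref{lem:mobius} and \eqref{eq:remove} now show that, for every interval $J\subset J_0$,
\[
\|\Phi_J(\beta,\cdot)\|_p=\|A_{n(z,\beta)+\min J,\,|J|}f_\chi\|_p+O(N^{-\kappa}).
\]

Insert this in Lemma~\ref{lem:dec} with $k=3$, and integrate over $z$ in the $\frac12N^{1-\kappa}$-neighborhood of $I_i$. For fixed $\beta$, the map $z\mapsto z+R\beta_3/D(z)$ has derivative $1+o(1)$ and moves points by $O(N^{1-2\kappa})$. So each integer of $I_i$ equals $n(z,\beta)$ for a set of $z$ of measure at least $1/2$. No integer does so for a set of measure more than $2$, and $n(z,\beta)+\min J$ always lies in $I_{i+1}$. This gives gain $6$.
\end{proof}

\subsection{Iteration}
We use the following case of the theorem of Bj\"orklund, Einsiedler and Gorodnik \cite[Theorem 1.1]{BEG}. Its spectral gap hypothesis holds for every lattice in a simple group. There are $\delta_0\in(0,1)$ and a Sobolev norm $\mathcal S$ such that, for $2\leq r\leq14$ and $\varphi_1,\dots,\varphi_r\in C_c^\infty(X)$,
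\begin{equation}\label{eq:mixing}
\Big|\int\prod_q\varphi_q\circ u_{s_q}\,d\mu-\prod_q\int\varphi_q\,d\mu\Big|\ll\big(1+\min_{q\neq q'}|s_q-s_{q'}|\big)^{-\delta_0}\prod_q\mathcal S(\varphi_q).
\end{equation}
These Sobolev norms grow polynomially under translation, and the norm of a product is bounded by a product of higher norms. Truncating the kernel $\psi$ and passing to the limit, we may therefore apply \eqref{eq:mixing} when the $\varphi_q$ are products of $f_\chi$ and $\overline{f_\chi}$, with $14$ factors in all. In that case $\prod_q\mathcal S(\varphi_q)\ll(1+RM^3)^C$ for some $C=C(G,\Gamma,U)$.

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Measure the steps by $\log_NL_i$. Lemma~\ref{lem:steps} gives gain $3$ on all of $[0,1]$ except a part of length $O(\kappa)$. Condition \eqref{eq:cubic} says that
\[
RN^{3-d+3\kappa}\leq L_i^3\leq RN^{4-d-\kappa}.
\]
If $d=2$ or $3$, the bounds on $R$ show that this holds on a subinterval of $[0,1]$ of length $\frac13-O(\kappa)$. So the gains over all steps satisfy $M^{\sum s_i}\geq N^{c_d-O(\kappa)}$. By \eqref{eq:iterate}, this already proves the proposition with $c=0$, without any use of mixing.

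Let $a=\min\{1/10,\delta_0/(2C+7)\}$, and take $\kappa<a/10$.

Suppose first that $R>N^a$. We bound the spectral measure of $f$ on $[-2/R,2/R]$ by means of a Fej\'er kernel. With \eqref{eq:mixing} for $r=2$, this gives
\[
\|f_\chi\|_p^p\ll\|f_\chi\|_2^2\ll\frac1R\int_{-R}^R|\langle f\circ u_v,f\rangle|\,dv\ll N^{-a\delta_0}.
\]
Thus $b_i(f_\chi)\ll N^{-a\delta_0}$ for every $i$, and \eqref{eq:iterate} gives $b_0(f_\chi)\ll N^{-c_d-a\delta_0+O(\kappa)}$.

Suppose next that $R\leq N^a$. Stop the iteration at the length $L=L_i\in(N^a/M,N^a]$. The omitted steps account for a factor of at most $L^6$. Expand $\|A_{n,L}f_\chi\|_{14}^{14}$ as an average over $14$-tuples of indices. In $O(L^7)$ of the tuples every index is repeated. In any other tuple, group equal indices together. One group is a single factor, which has integral $0$, and distinct sampling times are $\gg N$ apart. So \eqref{eq:mixing} gives
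\[
\|A_{n,L}f_\chi\|_p^p\ll\|A_{n,L}f_\chi\|_{14}^{14}\ll L^{-7}+N^{-\delta_0+2aC}\ll L^{-7}.
\]
Hence $b_0(f_\chi)\ll N^{-c_d+O(\kappa)}L^{-1}\ll N^{-c_d-a+O(\kappa)}$. The proposition holds with $c=a\delta_0$.
\end{proof}

\subsection{The low frequencies}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The kernel defining $f^\flat$ is a Schwartz function of integral $1$ and width $1/\theta\leq T$. So $F=f-f^\flat$ satisfies the Lipschitz hypothesis of Lemma~\ref{lem:packing}. By Proposition~\ref{prop:moment}, it satisfies \eqref{eq:dyadic} outside a set of dimension at most $\dim G-(c_d+c)/(md)+O(\kappa)$.

We claim that $f^\flat$ satisfies \eqref{eq:dyadic} at every $x\in X_{gen}$. Its derivative along $U$ is $O(\theta)$, so
\[
\sum_{n=N}^{N'}f^\flat(u_{P(n)}x)=\int_N^{N'}f^\flat(u_{P(z)}x)\,dz+O(N^{1-\kappa}).
\]
By Ratner's equidistribution theorem \cite{Ra}, uniformly for $0\leq s\leq P(2N)$,
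\[
\int_0^sf^\flat(u_vx)\,dv=\int_0^sf(u_vx)\,dv+O(1/\theta)=o(T).
\]
The substitution $s=P(z)$ introduces the weight $1/P'(z)$, which is monotone and $O(N/T)$. Integration by parts proves the claim.

Thus $f$ satisfies \eqref{eq:dyadic} on $X_{gen}$ outside the set above. Take the union over the countably many test functions, and let $\kappa\to0$.
\end{proof}

By \cite{Ra,DM}, the set $X\setminus X_{gen}$ lies in the image of a countable union of proper analytic subsets of $G$; see also \cite[\S5]{Ka}. Its dimension is therefore at most $\dim G-1$. Since $c_d/(md)\leq1$, we obtain
\begin{equation}\label{eq:first}
\dim_H\cE\leq\dim G-\frac{c_d}{md}.
\end{equation}

\section{Removing the dependence on the group}\label{sec:height}
The bound \eqref{eq:first} weakens as $m$ grows. We now perturb the initial point in directions whose divergence has degree larger than $m/2$. Put $\omega=\min\{1/d,1/30\}$.

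\begin{prop}\label{prop:height}
If $G$ has real rank at least $2$, then
\[
b_0(f)\ll T^{-\omega m^2/8}N^{O(\kappa)}.
\]
\end{prop}

Let $k=\lfloor m/2\rfloor+1$. The subalgebra $\fw=\bigoplus_{j\geq k}\fg_j$ is abelian because $2k>m$. Let $\pi:\fg\to\fw$ be the projection along the other weight spaces. Set
\[
S_0=T^{1-\omega},\qquad\theta_j=N^{2\kappa}S_0^{m/4-j/2},\qquad\Lambda=N^{2\kappa}T^{(1+\omega)m/4}.
\]
Apply \eqref{eq:partition} on each $\fg_j^*$, $k\leq j\leq m$, with $\theta=\theta_j$, and multiply the results. Up to a uniform error $O(N^{-\kappa})$, this writes $f$ as a sum of pieces $f_\chi$ with $\chi=\prod_j\chi_j$.

Fix one piece. If $\chi_j$ is a bump with center $\xi_j$, put $r_j=|\xi_j|$. If $\chi_j=\chi_0(\cdot/\theta_j)$, put $r_j=\theta_j$. Define $\lambda_j(S)=r_jS^{j/2}$. We call the piece \emph{high} if $\max_j\lambda_j(T)>\Lambda$, and \emph{low} otherwise.

\subsection{High pieces}
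\begin{lem}\label{lem:high}
For a high piece, $b_0(f_\chi)\ll T^{-\omega k(k+1)/2}N^{O(\kappa)}$.
\end{lem}
\begin{proof}
Let $S_0\leq S\leq T$. If $\chi_j$ is not a bump, then
\[
\lambda_j(S)\leq N^{2\kappa}S_0^{m/4}(S/S_0)^{m/2}=\Lambda(S/T)^{m/2}<\max_{j'}\lambda_{j'}(S).
\]
So the maximum of the $\lambda_j(S)$ is attained at a bump.

Consider the steps $i$ with $L_i\geq M$ and $S_i:=N^{d-1}L_i\geq S_0$. There are at least $\log_M(T^\omega N^{-O(\kappa)})$ of them. For $j\neq j'$, the ratio $\lambda_j(S_i)/\lambda_{j'}(S_i)$ is monotone in $i$ and changes by a factor of at least $M^{1/2}$ at each step. Hence, at all but $O_m(1)$ of these steps, there is a bump index $j$ with
\begin{equation}\label{eq:dominant}
\lambda_{j'}(S_i)\leq M^{-k}\lambda_j(S_i)\qquad\text{for all }j'\neq j.
\end{equation}
By \eqref{eq:iterate}, it suffices to prove gain $k(k+1)/2$ at such a step.

Take $L=L_i$ and $z=n\in I_i\cap\Z$, and use the notation \eqref{eq:times}. Then $S\asymp S_i$. Choose a unit vector $Z\in\fg_j$ with $\xi_j(Z)=r_j$. The map $(\ad\se)^j:\fg_{-j}\to\fg_j$ is bijective, and $k\leq j$. So for $0\leq q\leq k$ there are bounded vectors $Y_q\in\fg_{j-2q}$ with $(\ad\se)^qY_q=q!\,Z$. Define
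\begin{gather*}
V_\beta=\frac1{\lambda_j(S)}\sum_{q=0}^k\beta_qY_q,\qquad g_\beta=a_S\exp(V_\beta)a_S^{-1},\\
w_l(\beta)=\Ad(a_S)\,\pi\Ad(u_{\tau_l})V_\beta,\qquad\Phi_l(\beta,x)=f_\chi\big(\exp(w_l(\beta))u_{t_l}x\big).
\end{gather*}
The $\fg_j$-component of $w_l(\beta)$ is $Q_\beta(\tau_l)Z/r_j$. By \eqref{eq:dominant}, for $\xi$ in the support of $\chi$ the other components contribute $O(M^{-k}|\beta|)$ to $\xi(w_l(\beta))$. So the linear form $\beta\mapsto\xi(w_l(\beta))$ is within $O(M^{-k})$ of $\gamma(\tau_l)$, and the $\Phi_l$ satisfy the hypothesis of Lemma~\ref{lem:dec}.

We claim that, for $|\beta|\leq N^\kappa$,
\begin{equation}\label{eq:linear}
f_\chi(u_{t_l}g_\beta x)=\Phi_l(\beta,x)+O(N^{-\kappa}).
\end{equation}
Up to an error $O(N^{-\kappa})$, we may restrict the integral defining $f_\chi$ to those $w$ whose component in each $\fg_{j'}$ has norm at most $N^\kappa/\theta_{j'}$. Put $\delta=N^{-\kappa}S^{-m/4}$. For $j'\geq k$ we have $N^\kappa\theta_{j'}^{-1}S^{-j'/2}\ll\delta$, because $S\gg S_0$. Hence $\tilde w=\Ad(a_S^{-1})w$ and $V=\Ad(u_{\tau_l})V_\beta$ both have norm $O(\delta)$. By the Campbell--Hausdorff formula,
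\[
\exp(\tilde w)\exp(V)=\exp\big((1-\pi)V+O(\delta^2)\big)\exp(\tilde w+\pi V).
\]
Conjugate this by $a_S$. The vector $(1-\pi)V$ has weights at most $m/2$, so the first factor on the right moves to within $O(\delta S^{m/4}+\delta^2S^{m/2})=O(N^{-\kappa})$ of the identity. Since $u_{t_l}g_\beta=a_S\exp(V)a_S^{-1}u_{t_l}$, we get
\[
f(\exp(w)u_{t_l}g_\beta x)=f\big(\exp(w+w_l(\beta))u_{t_l}x\big)+O(N^{-\kappa}).
\]
Integrating against $\psi_\chi$ proves \eqref{eq:linear}.

As $g_\beta$ preserves $\mu$, it follows that
\[
\|\Phi_J(\beta,\cdot)\|_p=\|A_{n+\min J,\,|J|}f_\chi\|_p+O(N^{-\kappa})
\]
for every interval $J\subset J_0$. Apply Lemma~\ref{lem:dec} and sum over $n\in I_i$.
\end{proof}

\subsection{Low pieces}
Choose a maximal split subalgebra containing $\sh$, positive restricted roots for which $\sh$ is dominant, and a compatible maximal compact subgroup $K_G$. The highest root takes the value $m$ on $\sh$.

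We recall the standard fact that $\alpha(\sh)\leq2$ for every simple root $\alpha$. Indeed, if $\alpha(\sh)>0$, then $\ad\se$ is injective on the root space of $-\alpha$. So $\alpha'-\alpha$ is a root or zero for some root $\alpha'$ with $\alpha'(\sh)=2$. It cannot be negative, since $\alpha$ is simple, and hence $\alpha(\sh)\leq2$. Consequently $m\leq4$ in real rank one. Also $m\leq58$ for the exceptional root systems, whose highest roots are sums of at most $29$ simple roots.

A set of positive non-multipliable roots is \emph{strongly orthogonal} if the sum and the difference of two distinct members are never roots.

\begin{lem}\label{lem:roots}
There is a strongly orthogonal set $\alpha_1,\dots,\alpha_r$ such that
\[
\frac12\sum_q\Big(\alpha_q(\sh)-\frac{(1+\omega)m}2\Big)_+\geq\frac{m^2}{240}.
\]
\end{lem}
\begin{proof}
If $m\leq58$, take the highest root alone. It contributes $(1-\omega)m/4\geq29m/120\geq m^2/240$.

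If $m>58$, the root system is classical. In standard coordinates, take $\alpha_q=e_q-e_{n+2-q}$ in type $A_n$, $\alpha_q=e_{2q-1}+e_{2q}$ in types $B_n$ and $D_n$, and $\alpha_q=2e_q$ in types $C_n$ and $BC_n$. In each case continue for as long as these are positive roots. Then $\alpha_1$ is the highest root, each difference $\alpha_q-\alpha_{q+1}$ is a sum of at most four simple roots, and $\alpha_r$ is a sum of at most five. Thus $\alpha_{q+1}(\sh)\geq m-8q$, while $\alpha_r(\sh)\leq10<m/2$. With $y=(1-\omega)m/2$, the sum in the lemma is therefore at least
\[
\frac12\sum_{q\geq0}(y-8q)_+\geq\frac{y^2}{32}\geq\frac{m^2}{240}.\qedhere
\]
\end{proof}

We use Oh's bound \cite[Theorem 1.1]{Oh}. If $G$ has real rank at least $2$, the set $\{\alpha_q\}$ is strongly orthogonal, $Y$ lies in the closed positive chamber and $\varepsilon>0$, then
\begin{equation}\label{eq:Oh}
|\langle f\circ g,f\rangle|\ll_{f,\varepsilon}\prod_qe^{-(1/2-\varepsilon)\alpha_q(Y)}\qquad\text{for }g\in K_G\exp(Y)K_G .
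\end{equation}
The bound is stated in \cite{Oh} for $K_G$-finite vectors in unitary representations without invariant vectors. It extends to smooth vectors by summing over $K_G$-types.

\begin{lem}\label{lem:low}
If $G$ has real rank at least $2$, then every low piece satisfies $b_0(f_\chi)\ll T^{-m^2/240}N^{O(\kappa)}$.
\end{lem}
\begin{proof}
Take the roots of Lemma~\ref{lem:roots}, keeping only those for which $R_q:=T^{\alpha_q(\sh)/2}/\Lambda$ exceeds $1$. Their root spaces lie in $\fw$. Choose root vectors $E_q$ belonging to commuting copies of $\mathfrak{sl}_2$ which are stable under the Cartan involution.

The Cartan decomposition in each copy shows that $\exp(\sum v_qE_q)$ lies in $K_G\exp(Y)K_G$, where $Y$ is a combination of the coroots and $e^{\alpha_q(Y)}\asymp(1+|v_q|)^2$. Move $Y$ into the positive chamber by a Weyl group element, and apply \eqref{eq:Oh} to the images of the $\alpha_q$, changing signs where needed. This gives
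\[
\Big|\Big\langle f\circ\exp\Big(\sum v_qE_q\Big),f\Big\rangle\Big|\ll\prod_q(1+|v_q|)^{-1+\kappa}.
\]
Since the piece is low, $|\xi(E_q)|\ll1/R_q$ on the support of $\chi$. The spectral theorem and a product of Fej\'er kernels yield
\[
\|f_\chi\|_2^2\ll\prod_q\frac1{R_q}\int_{-R_q}^{R_q}(1+|v|)^{-1+\kappa}\,dv\ll\prod_qR_q^{-1+\kappa}.
\]
By Lemma~\ref{lem:roots}, this is $O(T^{-m^2/240}N^{O(\kappa)})$. Finally, $b_0(f_\chi)\ll\|f_\chi\|_p^p\ll\|f_\chi\|_2^2$.
\end{proof}

Proposition~\ref{prop:height} follows from Lemmas~\ref{lem:high} and~\ref{lem:low}, because $k(k+1)/2\geq m^2/8$ and $\omega/8\leq1/240$.

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first bound is \eqref{eq:first}. In real rank one it implies the second, since $m\leq4$ gives $3/(md)\geq m/(8d)$. In higher rank, apply Lemma~\ref{lem:packing} to $F=f$ using Proposition~\ref{prop:height}. Taking the union over the test functions and letting $\kappa\to0$, we get $\dim_H\cE\leq\dim G-\omega m/8$, which is the second bound.

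The larger of the two exponents is at least their geometric mean. Since $\max\{d,30\}\leq15d$, this gives $\sigma\geq1/(\sqrt{40}\,d)\geq1/(7d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sl2}]
Here $m=d=2$, so Theorem~\ref{thm:generic} gives $\dim_H(\cE\cap X_{gen})\leq2-c/4$. The complement of $X_{gen}$ is the set of periodic points \cite{DS}, and it is contained in $\cE$. It is empty if $\Gamma$ is uniform. Otherwise it is a non-empty finite union of immersed cylinders, which has dimension $2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sln}]
The heights are $m=2$ in (1) and $m=2(n-1)$ in (2), so Theorem~\ref{thm:main} gives the upper bounds for $\dim_H\cE$.

If a lattice contains a non-zero vector fixed by $U$, its whole orbit stays in the proper closed set of lattices containing that vector. Such a lattice is therefore exceptional. The fixed space of $U$ has codimension $1$ in (1) and $n-1$ in (2). The matrices of $SL_n(\R)$ whose first column lies in the fixed space form a submanifold of the same codimension. This gives the lower bounds for $\dim_H\cE$.
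\end{proof}

\end{document}
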